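# Essential Singularities and Non-Gaussian Tails in the Conductance Distribution of a Disordered Quantum Wire

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the analytic structure and the tails of the conductance distribution $P(g)$ of a thick disordered wire without time reversal symmetry, using the exact DMPK equation. For *all* strengths of disorder, $P(g)$ is infinitely differentiable and fails to be analytic precisely at $g=0,1,2,\dots$. We find the form of each singularity. The tail beyond $g=1$ is not Gaussian: its logarithm is cubic in $g$ at large $g$, and becomes a staircase in the insulator. In the metal we prove a large deviation principle. Its rate function is quadratic exactly between $1-\pi^4/240$ and $1+\pi^4/60$ times the Ohmic conductance, and its slope below this window is given by complete elliptic integrals.

---

The conductance of a phase coherent conductor fluctuates so strongly from sample to sample that its whole distribution is needed [1]. For a wire of length $L$ with $N$ channels and mean free path $l$, this distribution is fixed by the Dorokhov–Mello–Pereyra–Kumar (DMPK) equation [2]. In the unitary class the joint density of the transmission eigenvalues is known [3], and so are the first two moments of $g$ for every $\Gamma=Nl/L$ [4]. Muttalib and Wölfle [5] obtained $P(g)$ in a saddle point approximation, later refined in [6]. On the insulating side they found a one-sided log-normal law with a Gaussian cutoff for $g>1$. A sharp feature near $g=1$ is indeed seen numerically [7], but its nature has been disputed. Ref. [8] found a jump of $P'(g)$ slightly above $g=1$, and contrasted it with the essential singularity at $g=1$ of a two-eigenvalue truncation. It also asked whether the singularity disappears at a critical $\Gamma$. Suslov [9] has argued that a finite sample should show no singularity. Recent rigorous work gives the local statistics, the mean and variance of $g$, and the limit process for infinitely many channels [10]. To our knowledge it does not address the singularities or the tails of $P(g)$.

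Here we settle these questions for the unitary DMPK equation with ballistic initial condition. Unless stated otherwise, $N\to\infty$ at fixed $\Gamma$.

**Theorem 1.** *For every $\Gamma>0$, $g$ has a $C^\infty$ density $P$, which is real analytic away from the integers. For each integer $k\ge1$, the restriction of $P$ to $(k-1,k)$ has an analytic continuation $A_k$ through $g=k$, and as $\epsilon\downarrow0$*

$$P(k+\epsilon)-A_k(k+\epsilon)=(-1)^k\exp\Big[-\frac{\Gamma^2}{24}\ln^3\frac1\epsilon+O\Big(\ln^2\epsilon\,\ln\ln\frac1\epsilon\Big)\Big].\tag{1}$$

*With $k=0$, the right side gives $\mathrm{Prob}(g\le\epsilon)$.*

Thus no derivative of $P$ jumps. The singularity lies exactly at $g=1$, recurs at every integer, and never disappears.

**Theorem 2.** *Let $g_0>0$ have distance $\delta>0$ from the integers. Put $n=\lceil g_0\rceil$ and $\Lambda=\ln[n(\Gamma+1/\Gamma)/\delta]$. There is an absolute constant $C$ such that, for all $\Gamma$ and all $n\le N\le\infty$,*

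$$\Big|\ln\mathrm{Prob}(g>g_0)+\frac{\kappa_n}{\Gamma}\Big|\le C(n^2\Lambda+n\Lambda^2),\qquad \kappa_n=\sum_{j=1}^n\big(j-\tfrac12\big)^2=\frac{n(4n^2-1)}{12}.\tag{2}$$

At fixed $\Gamma$ this gives $\ln\mathrm{Prob}(g>g_0)=-g_0^3/3\Gamma+O(g_0^2\ln g_0)$. As $\Gamma\to0$, the function $-\Gamma\ln\mathrm{Prob}(g>g_0)$ tends to a staircase with values $\frac14,\frac52,\frac{35}4,\dots$. The sharp drop at $g=1$ predicted in [5] is therefore real. However, the weight of $g>3/2$, for example, has exponential order $e^{-5/2\Gamma}$, whereas the Gaussian of [5] is doubly exponentially small in $1/\Gamma$.

In the metal, write $T=1/\cosh^2x$ and let the density of the $x_i$ be $\Gamma[1+\nu(x)]$, with $\nu$ an even signed measure. Define

$$\mathcal E[\nu]=\frac14\int_{-\infty}^\infty\frac{|\hat\nu(q)|^2\,dq}{|q|(1-e^{-\pi|q|})},\qquad
\Phi(\gamma)=\inf\Big\{\mathcal E[\nu]:\ \nu\ge-1,\ \int_0^\infty\frac{\nu\,dx}{\cosh^2x}=\gamma-1\Big\}.\tag{3}$$

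**Theorem 3.** *For $0<\gamma_1<\gamma_2<\infty$,*

$$\lim_{\Gamma\to\infty}\Gamma^{-2}\ln\mathrm{Prob}(\gamma_1<g/\Gamma<\gamma_2)=-\inf_{(\gamma_1,\gamma_2)}\Phi .\tag{4}$$

*One has $\Phi(\gamma)\ge\frac{15}2(\gamma-1)^2$, with equality if and only if $\gamma_-\le\gamma\le\gamma_+$, where $\gamma_-=1-\pi^4/240$ and $\gamma_+=1+\pi^4/60$. As $\gamma\to\infty$, $\Phi\sim\gamma^3/3$. For $0<\gamma<\gamma_-$,*

$$\Phi'(\gamma)=-\frac{E^4}{1-m},\qquad
\gamma=\frac{1-m+m^2-E^4}{15(1-m)}+\frac{2(2-m)K}{15E}+\frac{2(1-m)K^2}{3E^2},\tag{5}$$

*where $K$ and $E$ are the complete elliptic integrals of parameter $m\in(0,1)$.*

These results pass several checks. The window reproduces the variance $1/15$, and the first step of (2) reproduces the decay rate $1/4\Gamma$ of $\langle g\rangle$ [4]. As $m\to1$, eq. (5) gives $\Phi\sim\frac1{24}\ln^3(1/\gamma)$, which matches (1) although the two derivations are different. For small $m$ it gives $-\Phi'=\frac{\pi^4}{16}(1+\frac3{16}m^2+\dots)$ and $\gamma=1+\frac1{15}\Phi'+\frac3{256}m^4+\dots$, so $\Phi'''$ jumps at $\gamma_-$. Chaotic cavities show similar third order transitions, as well as power law singularities at integer $g$ [11].

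The proof has seven steps.

1) We write the exact density as the approximate product form used in [5], times a factor whose dependence on each level is bounded uniformly in $N$.

2) We locate the levels and show that they are concentrated.

3) These estimates give Theorem 2.

4) We compute the probability that all but $k$ channels are nearly closed.

5) A contour deformation shows that such configurations are the only source of singularities. This gives Theorem 1.

6) Conditioning on the distant levels reduces the metal to a finite Coulomb gas and gives (4).

7) We solve the variational problem (3).

We turn to the proofs. Put $s=1/\Gamma$, $\lambda_i=\sinh^2x_i$ and $g=\sum T_i$, with $0<x_1<\dots<x_N$, and let $\Delta$ denote the Vandermonde product. The DMPK equation describes the diffusion

$$dx_i=\frac{dB_i}{\sqrt2}+\frac14\partial_i\ln J\,dt,\qquad x(0)=0,\qquad J=\Delta(\lambda)^2\prod_i\sinh2x_i,\tag{6}$$

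observed at $t=s$. Since $\lambda_j-\lambda_i=\sinh(x_j-x_i)\sinh(x_j+x_i)$, the function $\ln J$ is concave. Eq. (6) has a unique strong solution, with positive and distinct $x_i$ for $t>0$ [12]. Constants $C,c>0$ never depend on $N$. In steps 4 and 5 they may depend on $s$ and on the value of $g$ under study.

**1)** Let $Q(t)$ be a complex $N\times N$ Brownian matrix with $\langle|Q_{ij}|^2\rangle=t$. Its singular values $\sigma_i$ obey (6) with $J$ replaced by $J_0=\Delta(x^2)^2\prod2x_i$. At time $s$ their density is $p_0\propto J_0e^{-\sum x_i^2/s}$.

The function $h=(J/J_0)^{1/2}\ge1$ is smooth in $Q$, with $h(0)=1$ and $\nabla\ln h$ bounded. Adding the drift $\frac12\nabla\ln h$ to $Q$ turns $J_0$ into $J$. Now $\Delta(\lambda)$ is an eigenfunction of $\sum\partial_{\lambda_i}\lambda_i(1+\lambda_i)\partial_{\lambda_i}$ with eigenvalue $\sum_{j<N}j(j+1)$, and $\sum x_i^{-1}\partial_ix_i\partial_i$ annihilates $\Delta(x^2)$. Hence

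$$\frac{\nabla^2h}{4h}=\kappa_N+\sum_iw(x_i),\qquad w(x)=\frac1{16x^2}-\frac1{4\sinh^22x}.$$

Girsanov's theorem gives the exact density, in a form modelled on the heat kernel formula of Elworthy and Truman [13]:

$$p=e^{-\kappa_Ns}\,p_0\,h\,M,\qquad M(x)=\Big\langle\exp\Big[-\int_0^s\sum_iw(\sigma_i(t))\,dt\Big]\Big\rangle .\tag{7}$$

The average is over the matrix Brownian bridge from $0$ to $\mathrm{diag}(x)$. The factor $M$ is symmetric, and even in each $x_i$. Treating it as a constant gives the Hamiltonian of [5]. It has two useful properties.

(a) *Moving one level anywhere changes $\ln M$ by at most $s/12$.* The move changes the bridge by a matrix of rank one, so the counting function of the $\sigma_i$ changes by at most one. Moreover $w$ decreases from $1/12$ to $0$, because $(\sinh y/y)^3>\cosh y$.

(b) *$M$ is holomorphic for $|\mathrm{Im}\,x_i|<1$, and*

$$|M(x+iy)/M(x)-1|\le e^{Cs\sum|y_i|}-1.\tag{8}$$

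To see this, write $\sum w(\sigma_i)=\frac12\mathrm{Tr}\,w(\hat Q)$, where $\hat Q$ is the Hermitian matrix with off-diagonal blocks $Q$ and $Q^\dagger$. This matrix is affine in $x$, and $w(x)=-\frac1{16}\sum_{j\ne0}(x-i\pi j/2)^{-2}$. Continuation adds to $\hat Q$ an anti-Hermitian part of norm at most $1$ and trace norm at most $2\sum|y_i|$. The resolvents then have norm at most $(\pi|j|/2-1)^{-1}$, so the trace changes by at most $C\sum|y_i|$.

By (7), the density of $x_1,\dots,x_n$ given the remaining levels is proportional to

$$M\,W_n\prod_{i\le n}\Psi(x_i),\qquad \Psi(x)=\prod_{j>n}\Big(1-\frac{\sinh^2x}{\lambda_j}\Big)\Big(1-\frac{x^2}{x_j^2}\Big).\tag{9}$$

Here $W_n=(JJ_0)^{1/2}e^{-\sum x_i^2/s}$ is formed from the first $n$ levels only.

**2)** Drive the $N$ and $N+1$ channel wires with the same $B_1,\dots,B_N$. The drift of $x_i$ is

$$\tfrac12\coth2x_i+\tfrac12\sum_{j\ne i}\big[\coth(x_i-x_j)+\coth(x_i+x_j)\big].$$

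It increases with each other $x_j$, decreases under a common shift of all levels to the right, and is lowered by the extra level. So $\max_i(x_i^{(N+1)}-x_i^{(N)})$ cannot become positive. At fixed $s$, each $x_i$ therefore decreases with $N$, and $g$ increases.

Next we use the Burgers structure of the DMPK equation [14]. Let $\phi(z)=\sum\ln(\lambda_i+z)$. The generator $\sum\Delta^{-2}\partial_{\lambda_i}\lambda_i(1+\lambda_i)\Delta^2\partial_{\lambda_i}$ maps $\phi$ to $N^2-z(z-1)\phi'(z)^2$. This follows by inserting $\lambda(1+\lambda)=(\lambda+z)^2+(1-2z)(\lambda+z)+z(z-1)$. At $z=1$ we get $\langle\sum\ln\cosh x_i\rangle=N^2s/2$.

By Jensen's inequality, $G(a,t)=\langle\phi(\cosh^2a)-\phi(1)\rangle$ obeys $\partial_tG\le-\frac14(\partial_aG)^2$. Along the line $a=vt$ this gives $dG/dt\le v^2$, so

$$\Big\langle\sum_i\ln(1+T_i\sinh^2a)\Big\rangle\le a^2/s .\tag{10}$$

In particular $\langle g\rangle\le\Gamma$, and the increasing limit $N\to\infty$ of $g$ is finite.

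Each term in (10) is nonnegative and at least $2(a-x_i-\ln2)$. Taking $a=ns$ gives $\sum_{i\le n}\langle x_i\rangle\ge n^2s/2-n\ln2$. Comparison with the $n$ channel wire, together with $x\le\ln\cosh x+\ln2$, gives the upper bound $n^2s/2+n\ln2$. Summing by parts, for any $c_1,\dots,c_n$ and $c_{n+1}=0$,

$$\Big|\sum_jc_j\big[\langle x_j\rangle-(j-\tfrac12)s\big]\Big|\le n\sum_j|c_j-c_{j+1}|.\tag{11}$$

Because $\ln J$ is concave, the Euclidean distance between two solutions of (6) with the same noise does not increase. The conditional mean of $\sum c_jx_j(s)$ given $x(t)$ therefore has Lipschitz constant at most $(\sum c_j^2)^{1/2}$. As a function of $t$ it is a martingale with quadratic variation at most $\frac s2\sum c_j^2$. Thus, for $r\ge0$,

$$\mathrm{Prob}\Big(\sum c_j(x_j-\langle x_j\rangle)\ge r\Big)\le\exp\Big(-\frac{r^2}{s\sum c_j^2}\Big).\tag{12}$$

Apply this to the two sums in $\sum_{i\le j}x_i\le jx_j\le\sum_{i\le2j}x_i$. For $js\ge6$,

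$$\mathrm{Prob}(x_j<js/4)\le e^{-sj^3/64},\qquad\mathrm{Prob}(x_j>4js)\le e^{-sj^3/2},\tag{13}$$

where the second bound requires $2j\le N$. Let $R$ be the largest $j$ with $x_j<js/4$, or zero if there is none. Summing (13) gives

$$\mathrm{Prob}(R\ge j)\le Ce^{-sj^3/64}\qquad(js\ge6).\tag{14}$$

**3)** For the upper bound in (2), put $j_0=4n+\lceil8\Gamma\Lambda\rceil$. The event $R\ge j_0$ has probability at most $Ce^{-sn^3}\le Ce^{-s\kappa_n}$. Outside it,

$$\sum_{j\ge j_0}T_j\le4(1+2\Gamma)e^{-4\Lambda}\le\delta/2.$$

Then $g>n-1+\delta$ forces $T_n\ge\delta/2j_0$, and hence $x_n\le C\Lambda$. The sum $\sum_{j\le n}(j-\frac12)x_j$ is then at most $Cn^2\Lambda$, while by (11) its mean is at least $s\kappa_n-Cn^2$. By (12) this has probability at most $\exp(-s\kappa_n+Cn^2\Lambda)$. The bound passes to the increasing limit $N\to\infty$.

For the lower bound, monotonicity lets us take $N=n$. If $\sum x_i^2\le\min(\delta,s)$, then $g>n-\delta\ge g_0$. Under $p_0$ the variable $\sum x_i^2/s$ has a gamma law of shape $n^2$, so this event has $p_0$-probability at least $e^{-Cn^2\Lambda}$. By (7) and $h\ge1$, it remains to show that $M\ge e^{-Cn\Lambda^2}$.

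At time $t$ the entries of the bridge are independent complex Gaussians of variance $v=t(s-t)/s$. Let $d_i$ be the distance of row $i$ from the span of the other rows. Then $\mathrm{Prob}(d_i^2<y)\le y/v$, and $\sum\sigma_i^{-2}=\sum d_i^{-2}$ [15]. Since $w\le\min(1,x^{-2})$,

$$\Big\langle\sum_i w(\sigma_i)\Big\rangle\le\sum_i\langle\min(n,d_i^{-2})\rangle\le\frac{2n}v\ln(1+nv).$$

The integral of the right side over $0<t<s$ is at most $Cn\Lambda^2$. Jensen's inequality completes the proof of Theorem 2. ∎

**4)** Fix $s$ and $k\ge0$. Put $r_k=\sum_{j>k}T_j$ and $a=\frac12\ln(1/\epsilon)$. We claim that for small $\epsilon$ and $N\ge Ca$, both $\mathrm{Prob}(r_k\le\epsilon)$ and $\mathrm{Prob}(r_k\le\epsilon,\ x_k\le1)$ equal

$$\exp\big[-a^3/3s^2+O(a^2\ln a)\big].\tag{15}$$

For $k=0$ the condition on $x_k$ is void, and (15) is the last statement of Theorem 1.

If $r_k\le\epsilon$, then $x_j\ge a$ for all $j>k$. Take $c_j=a-(j-\frac12)s$ for $k<j\le a/s$, and $c_j=0$ otherwise. Then $\sum c_j^2=a^3/3s+O(a^2)$, and (11) and (12) give the upper bound.

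For the lower bound put $a'=a+\ln a$ and $n=\lceil(a'+a^{2/3})/s\rceil$. Let $\Omega$ be the event that $x_{n+1}\ge a'+2$ and $x_j\ge js/4$ for all $j>n$. The level $x_{n+1}$ exceeds the average of its $\lceil\sqrt n\rceil$ predecessors, and by (11) this average has mean at least $ns-C\sqrt n$. By (12)–(14), the event $\Omega\cap\{x_n\le4ns\}$ therefore has probability at least $1/2$.

Fix the levels $j>n$ in $\Omega$. Consider a box in which the first $n$ levels lie in intervals of length $c/n$, separated by at least $c/n$. The first $k$ intervals lie in $[\frac12,1]$ and the others in $[a',a'+1]$. Using $\sinh y=\frac12e^y(1-e^{-2y})$, we have on the box

$$\ln W_n=s\kappa_n-\frac1s\sum_{j\le n}\big[x_j-(j-\tfrac12)s\big]^2+O(n^2\ln n)=s\kappa_n-\frac{a^3}{3s^2}+O(a^2\ln a).$$

In the same way, $\ln W_n\le s\kappa_n+Cn^2\ln n$ whenever $x_n\le4ns$.

We always have $\Psi\le1$ below $x_{n+1}$. On the box $\Psi\ge e^{-Ca\ln a}$, because each factor with $j\le8n$ is at least $c/a$, and $\sum_{j>8n}x^2/x_j^2\le Ca$. By (9) and (a), the conditional probability of the box is at least (15) times that of $\{x_n\le4ns\}$. Finally, on the box $r_k\le Ca\,e^{-2a'}\le\epsilon$. This proves (15).

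**5)** Extend $p/N!$ symmetrically to $(0,\infty)^N$. By (b), the extension $\bar p$ is holomorphic for $|\mathrm{Im}\,x_i|<1$. For large $\tau$ put $X=\ln\tau$ and

$$Y=1+\sum_j\frac1{1+x_j^2/X^2}\le R+CX .$$

By (14), for every $C$ there is a $C'$ such that $\langle e^{CY^2}\rangle\le e^{C'X^2}$. This also holds with $X=1$.

Fix small constants $\theta$ and $\eta$. We move each integration to the contour

$$\mathcal C:\quad\tilde x=x-i\theta\psi(x),\qquad\psi(x)=\min\{x,\,1,\,(X+1-x)_+\}.$$

At most $CY$ levels move. Each changes its one-body factor and $|M|$ by at most a constant factor. A distance $v=x_i\pm x_j$ acquires an imaginary part $v'$ with $|v'|\le\min(|v|,2)$. This multiplies $|v\sinh v|$ by at most $1+v'^2/v^2$, and for each moved level the product of these factors is at most $e^{CY}$. Hence

$$|\bar p(\tilde x)\,d\tilde x|\le e^{CY^2}\bar p(x)\,dx .\tag{16}$$

On $\mathcal C$ the transmission is $\tilde T=T/(\cos\theta\psi-i\tanh x\,\sin\theta\psi)^2$. Thus $0\le\arg\tilde T\le2\theta$, and $\mathrm{Im}\,\tilde T\ge cT(1-T)$ for $x\le X$.

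*Smoothness.* Take $j=\lfloor X/16s\rfloor$ and $N\ge2j$. By (13), $T_j(1-T_j)\ge c\tau^{-1/2}$ except with probability $e^{-cX^3}$. Eq. (16) and the Schwarz inequality give

$$|\langle e^{i\tau g}\rangle|\le e^{CX^2}\big(e^{-c\sqrt\tau}+e^{-cX^3}\big).$$

Letting $N\to\infty$, the characteristic function decays faster than any power. So $P\in C^\infty$.

*Analyticity.* We use the Fourier–Bros–Iagolnitzer criterion [16]. A finite real measure $\omega$ has an analytic density near $y_0$ if

$$\int e^{i\tau g-\tau(g-y)^2}d\omega(g)=O(e^{-c\tau})\qquad(\tau\to+\infty),\tag{17}$$

uniformly for $y$ near $y_0$.

Let $\mathcal I$ be the part $x\le\eta$ of $\mathcal C$. Let $\mathcal L$ be the segment from $0$ to $-i\eta$, and $\mathcal L'$ the segment from the end of $\mathcal I$ to $-i\eta$. Suppose all variables lie on $\mathcal C\cup\mathcal L'$, and put $\tilde g=\sum\tilde T_i=g_1+ig_2$. For small $\theta$ and $\eta$ we have $0\le g_2\le g_1/(4y+4)$, which implies $2g_2^2\le g_2+(g_1-y)^2$. The kernel in (17) therefore has modulus $e^{-\tau D}$, with

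$$D=g_2-g_2^2+(g_1-y)^2\ge\tfrac12\big[g_2+(g_1-y)^2\big].\tag{18}$$

The quantity $C\,\mathrm{Im}\,\tilde T$ bounds $|\tilde T-1|$ on $\mathcal I$, $|\tilde T-\sec^2\eta|$ on $\mathcal L'$, and $|\tilde T|$ on the part $\eta<x\le X$ of $\mathcal C$. The levels with $x>X$ contribute at most $CY/\tau^2$ to $\tilde g$. So if $j$ variables lie on $\mathcal I$ and $j'$ on $\mathcal L'$,

$$|\tilde g-j-j'\sec^2\eta|\le Cg_2+CY/\tau^2.\tag{19}$$

Consequently $D\ge c$ whenever $Y\le\sqrt\tau$ and $j+j'\sec^2\eta$ stays away from $y$. By (16), such regions contribute at most $e^{-c\tau+CX^2}$. The region $Y>\sqrt\tau$ contributes at most $e^{-\tau}\langle e^{(C+1)Y^2}\rangle$, which is of the same form.

For the law of $g$ we integrate over $\mathcal C^N$, where $j'=0$. So (17) holds near every noninteger $y_0>0$, uniformly in $N$, and $P$ is analytic there. Near $y_0=k$, only the region with exactly $k$ variables on $\mathcal I$ survives.

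*The singular part.* To cancel that region, define a measure $\omega_N$ by

$$\int f\,d\omega_N=\binom Nk\int_{\mathcal L^k}\int_{(0,\infty)^{N-k}}f(g)\,\bar p\,dx .\tag{20}$$

It is real, because $M$ is even in each variable. It is supported in $g\ge k$, because $T\ge1$ on $\mathcal L$. In (17), deform $\mathcal L$ to $\mathcal I\cup\mathcal L'$ and the other contours to $\mathcal C$.

The estimates above remain valid. Indeed, compare the first $k$ variables with real points of $[\frac12,1]$ at distance at least $c/Y$ from each other and from the remaining levels. Such $k$-tuples fill a volume at least $c$. In this comparison a level $x_j\le2$ costs a factor at most $CY^{2k}$, another moved level at most $C$, and every other level at most $1+C/x_j^2$. The factor $M$ is controlled by (a) and (b). After integration over the real points, $\binom Nk$ becomes the number of $k$-subsets of levels in $[\frac12,1]$, which is at most $(2Y)^k$. All of this is absorbed in $e^{CY^2}$. The same comparison, with $X=1$ and no deformation, bounds the total variation of $\omega_N$ uniformly in $N$.

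The region of the deformed integral (20) with the first $k$ variables on $\mathcal I$, and no others there, is exactly the surviving region found above. Everywhere else $j+j'\sec^2\eta\ge k+\tan^2\eta$. Hence the law of $g$ minus $\omega_N$ satisfies (17) near $k$, uniformly in $N$. Let $\omega$ be a vague limit point of $\omega_N$. Then $P-\omega$ is analytic near $k$ and equals $P$ to the left of $k$, so it is $A_k$.

It remains to estimate the density of $\omega_N$ at $k+\epsilon$, for small $\epsilon$. Use the variables $t_i=T_i-1\ge0$ on $\mathcal L$. Their sum is $\epsilon-r_k$, and all other levels exceed $2$. We again compare with $k$ real levels in $[0,1]$, now taking $X=1$.

Each one-body factor $(2x_i\sinh2x_i)^{1/2}dx_i$ is $-dt_i$ times a function bounded above and below. The two Vandermonde products of the first $k$ variables are together comparable to $\Delta(t)^2$, whose integral over the simplex is $c(\epsilon-r_k)^{k^2-1}$. By (a) and (8), $M$ is positive and comparable to its values at the real levels. Finally, $1\le\Psi\le e^{CY}$ on $\mathcal L$, and $e^{-CY}\le\Psi\le1$ on $[0,1]$. Therefore

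$$c\,\epsilon^{k^2-1}\,\mathrm{Prob}(r_k\le\epsilon/2,\ x_k\le1)\le(-1)^k\frac{d\omega_N}{dg}(k+\epsilon)\le\big\langle e^{CY}\,\mathbf 1_{r_k\le\epsilon}\big\rangle .$$

Splitting at $Y=a^2$ bounds the right side by $e^{Ca^2}\mathrm{Prob}(r_k\le\epsilon)+Ce^{-a^4}$. By (15), both sides equal $\exp[-a^3/3s^2+O(a^2\ln a)]$. These bounds hold for large $N$, locally uniformly in $\epsilon>0$, so they pass to $\omega$. This proves (1) and Theorem 1. ∎

**6)** Let $\Gamma\to\infty$, with $N\ge\Gamma^2$ arbitrary, and put $b=\Gamma^{1/4}$. Condition on the levels above $b$, and let $n$ be the number below $b$. By (13) and (14), except with probability $Ce^{-cb^3\Gamma^2}$,

$$n\ge b\Gamma/5,\qquad\#\{j:x_j\le r\}\le5r\Gamma\quad\text{for all }r\ge b.\tag{21}$$

The exception is negligible in (4). All estimates below are uniform on the event (21).

Put $u(x)=-\ln|x\sinh x|$ and $V=x^2-s\ln\Psi$. The function $V$ is even and convex, with $V(0)=0$ and $V''\le C$ for $|x|\le b/2$. By (9) and (a), up to a factor $e^{O(b)}$ the conditional density is proportional to $e^{-H}\prod(x_i\sinh2x_i)^{1/2}$, where

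$$H=\sum_{i<j}\big[u(x_j-x_i)+u(x_j+x_i)\big]+\Gamma\sum_iV(x_i).$$

For even measures $\rho$ of mass $2ns$ on $[-b,b]$, let $\mathcal H[\rho]=\frac14\int(u*\rho)\,d\rho+\frac12\int V\,d\rho$. Since $\hat u=2\pi/[|q|(1-e^{-\pi|q|})]$ [3], the quadratic part equals $\mathcal E$ on neutral charges. The minimizer $\rho_*$ obeys the usual equilibrium conditions [17]: apart from a set of zero capacity, $u*\rho_*+V$ is constant on its support and not smaller elsewhere. Hence

$$\mathcal H[\rho]-\mathcal H[\rho_*]\ge\mathcal E[\rho-\rho_*],\tag{22}$$

with equality if $\rho$ is carried by the support of $\rho_*$.

*The equilibrium density is flat near the origin.* In a gap of the support, $u*\rho_*+V$ would be strictly convex and would fall below its constant value. So the support is an interval $[-b',b']$. If $b'<b/2$, then just beyond $b'$ the derivative of $u*\rho_*+V$ is at most $Cb'-2ns$. This cannot be negative, so $b'\ge cb$.

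Let $\varrho$ be $\rho_*$ plus a mass $s$ at each $\pm x_j$ with $j>n$. Then $u''*\varrho=-2$ on $(-b',b')$. Define $\varphi(x,y)$, odd in $y$, by applying to $\varrho$ the Fourier multiplier $\sinh(qy)/\sinh(\pi q/2)$ for $0<y<\pi/2$, and $e^{-|q|(y-\pi/2)}$ for $y>\pi/2$. These are the Poisson kernels of the strip and of the half plane.

Across $y=\pi/2$, the derivative $\partial_y\varphi$ jumps by $(u''*\varrho)/\pi=-2/\pi$. The odd extension $\varphi_0$ of $\min(2y/\pi,1)$ has the same jump. So $\varphi-\varphi_0$ is harmonic in the square $|x|,|y|<b'$. By (21) its mean modulus there is at most $C$, so its gradient is $O(1/b)$ in the square of half the size. Since it vanishes at $y=0$,

$$\rho_*(x)=1+O(1/b)\qquad\text{for }|x|\le b'/2.\tag{23}$$

*Discretization.* We adapt the standard Coulomb gas argument [18]. Put $\varepsilon=\Gamma^{-2}$. To an ordered configuration $x$ associate the box

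$$x_i'\in(1-\varepsilon)x_i+[(2i-1)\varepsilon^2,\,2i\varepsilon^2].$$

In this box $V(x_i')\le V(x_i)+C\varepsilon$ by convexity, and

$$u(x_j'\pm x_i')\le\min\{u(x_j\pm x_i)+C\varepsilon b,\ C\ln\Gamma\}.$$

With the weight $\prod(x_i\sinh2x_i)^{1/2}$, both the box and the whole configuration space have volume $e^{o(\Gamma^2)}$.

Given $x$, let $\rho_x$ spread a mass $s$ uniformly over each interval of the box and over its mirror image. The self-energies total $O(n\ln\Gamma)$, so $H(x)\ge\Gamma^2\mathcal H[\rho_x]-o(\Gamma^2)$.

Conversely, given $\rho$ of finite energy, cut $[0,b]$ into $n$ cells of mass $s$ with left endpoints $x_i$. Then $V(x_i)$ is at most the average of $V$ over cell $i$. For $j>i+1$, $u(x_j-x_i)$ is at most the corresponding average over cells $i$ and $j-1$. For $i>1$, $u(x_j+x_i)$ is at most the average over cells $i-1$ and $j-1$. The $O(n)$ remaining terms are at most $C\ln\Gamma$ in the box, and the $O(n)$ unused averages are at least $-Cb$. So $H\le\Gamma^2\mathcal H[\rho]+o(\Gamma^2)$ throughout the box.

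In both constructions, $g/\Gamma$ differs by $o(1)$ from the integral of $\cosh^{-2}x$ over $x>0$ against the measure. Together they show that the partition function is $\exp[-\Gamma^2\mathcal H[\rho_*]+o(\Gamma^2)]$.

*Passage to the limit.* Write $\nu=f'$ with $f$ odd. Then $\mathcal E^{1/2}$ is equivalent to the $H^{1/2}$ norm of $f$, and the integral constrained in (3) is a continuous linear functional of $f$. By (23), any sequence $\rho_x-\rho_*$ of bounded energy has a weak limit point $\nu\ge-1$, and the energy does not increase in the limit. With (22) this gives the upper bound in (4), with the closed interval on the right. The same compactness shows that the infimum (3) is attained. The function $\Phi$ is convex, and piecewise constant trial functions show that it is finite on $(0,\infty)$. It is therefore continuous there, and the endpoints do not matter.

For the lower bound, take an admissible $f$. Mollify it, multiply it by a slowly varying cutoff, and then multiply by a constant slightly less than one. This approximates $\nu$ in energy by smooth neutral functions of compact support with $\inf\nu>-1$. For such a $\nu$ and large $\Gamma$, eq. (23) shows that $\rho_*+\nu$ is nonnegative and gives equality in (22). Its box gives the lower bound. All estimates are uniform in $N$, so (4) follows.

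**7)** The Fourier transform of $\cosh^{-2}x$ is $\pi q/\sinh(\pi q/2)$. The Schwarz inequality therefore gives

$$(\gamma-1)^2\le2\,\mathcal E\int_0^\infty\frac{q^3\,dq}{e^{\pi q}-1}=\frac2{15}\,\mathcal E .$$

Equality holds only for $\hat\nu=15(\gamma-1)q^2e^{-\pi|q|/2}$, that is, for

$$\nu(x)=\frac{240}{\pi^4}(\gamma-1)\,\mathrm{Re}\,(1-2ix/\pi)^{-3}.$$

The real part ranges from $-\frac14$, at $x=\pi/2$, to $1$, at $x=0$. So this $\nu$ is admissible exactly when $\gamma_-\le\gamma\le\gamma_+$.

For large $\gamma$ we use $1/\pi\le|q|/(1-e^{-\pi|q|})\le1/\pi+|q|$. The first inequality and $f'\ge-1$ give

$$\mathcal E\ge\int_0^\infty f^2\,dx\ge\tfrac13\big(\sup_{x>0}f\big)^3\ge\tfrac13(\gamma-1)^3.$$

Conversely, let $f$ rise linearly to a height $f_0$ on $[0,\delta]$ and then fall to zero with slope $-1$. Then $\gamma=f_0[1-O(\delta^2)]+O(1)$, and the second inequality gives $\mathcal E\le f_0^3/3+O_\delta(f_0^{5/2})$. Hence $\Phi\sim\gamma^3/3$.

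For $\gamma<\gamma_-$ a gap opens at the origin, as in the ansatz of [5]. We construct the minimizer explicitly. Put $z_1=(1-m)K/E$, $z_2=K/E$ and $\mu=E^4/(1-m)$. The identities $E=\int_0^K\mathrm{dn}^2v\,dv$ and $\mathrm{dn}\,v\;\mathrm{dn}(K-v)=\sqrt{1-m}$ give $E>\sqrt{1-m}\,K$. Thus $z_1<1<z_2$ and $z_1z_2<1$. For $\mathrm{Im}\,z>0$ define

$$\zeta(z)=\frac{\sqrt{KE}}2\int_0^z\frac{(1+t)\,dt}{\sqrt{t(t+z_1)(t+z_2)}},\qquad F=\zeta^2-KE\Big(z+\frac1z\Big).\tag{24}$$

The substitution $z=z_1\mathrm{sc}^2v$ gives $d\zeta=[E+(1-m)K\,\mathrm{sc}^2v]\,dv$. Legendre's relation and $\int_0^K\mathrm{nd}^2v\,dv=E/(1-m)$ then give $\zeta(-z_1)=\zeta(-z_2)=i\pi/2$. So $\zeta$ is the Schwarz–Christoffel map onto the first quadrant, slit along a segment $[0,x_0]+i\pi/2$. The tip is the image of $z=-1$, and the lower side is the image of $(-1,-z_1)$.

By reflection, $F$ extends to an even function of $\zeta$ outside the two slits $[-x_0,x_0]\pm i\pi/2$. It is holomorphic there, also at infinity, except for the pole $-\mu/\zeta^2$. Set $\nu(x)=-\pi^{-1}\mathrm{Im}\,F'(x+i\pi/2)$. This function is even, Hölder continuous, neutral and $O(x^{-3})$. From (24),

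$$1+\nu=\frac{2\sqrt{KE}}\pi\,\mathrm{Im}\,S,\qquad S=(z-1)\,z^{-3/2}\sqrt{(z+z_1)(z+z_2)} .$$

On the slit $S$ is real, so $\nu=-1$ for $|x|\le x_0$.

*Admissibility.* On $z=e^{i\vartheta}$, let $\chi=\frac12[\arg(z+z_1)+\arg(z+z_2)]$. Since $\arg(z+z_1)+\arg(z+1/z_1)=\vartheta$ and $z_2<1/z_1$, we have $\vartheta/2<\chi<\vartheta$. The argument of $d\zeta/d\vartheta$ is $\pi/2+\vartheta-\chi$, so $\mathrm{Im}\,\zeta$ increases from $0$ to $\pi/2$ along the semicircle. By the maximum principle, the ray $x>x_0$ at height $\pi/2$ has its preimage in $|z|>1$.

In that region $\arg S$ is bounded and harmonic. It equals $0$ or $\pi/2$ on the real axis, and $\pi/2-\vartheta+\chi\in(0,\pi/2)$ on the semicircle. Hence $1+\nu>0$ for $|x|>x_0$.

*Optimality.* We have

$$F'(\zeta)=\begin{cases}\displaystyle\int\frac{\nu(y)\,dy}{\zeta-i\pi/2-y},&\mathrm{Im}\,\zeta>\pi/2,\\[3mm]\displaystyle-\mu\,(\sinh^{-2}\zeta)'-\int\nu(y)\tanh(\zeta-y)\,dy,&|\mathrm{Im}\,\zeta|<\pi/2.\end{cases}\tag{25}$$

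In each case the difference of the two sides is holomorphic, real on the boundary and zero at infinity, so it vanishes. Let $U(x)$ be the value of $F$ just below $x+i\pi/2$ minus its value just above. By (25), $U=u*\nu+\mu/\cosh^2x$ up to a constant.

Off the slit $U=0$. On the slit, write $z=-e^{t_+}$ and $z=-e^{-t_-}$ for the upper and lower sides, so that $U=2KE(\cosh t_--\cosh t_+)$. The distance from the tip is the integral of

$$\frac{\sqrt{KE}}2\,\frac{|1-e^t|}{\sqrt{z_1+z_2-e^t-z_1z_2e^{-t}}}$$

over $(0,t_+)$, and also over $(-t_-,0)$. Since $z_1z_2<1$, the integrand is larger at $t>0$ than at $-t$. So $t_-\ge t_+$ and $U\ge0$. For any admissible $\nu_1$, with value $\gamma'$ in place of $\gamma$,

$$\mathcal E[\nu_1]-\mathcal E[\nu]+\mu(\gamma'-\gamma)=\mathcal E[\nu_1-\nu]+\tfrac12\int U\,(1+\nu_1)\,dx\ge0 .$$

Thus $\nu$ is the minimizer, and $-\mu$ is the slope of a supporting line of $\Phi$ at $\gamma$.

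*The value of $\gamma$.* By (25), the coefficient of $\zeta^2$ in $KE(z+1/z)$ at $\zeta=0$ is $\gamma+\mu/15$. Inverting the series of (24) gives

$$\gamma+\frac\mu{15}=\frac23z_1z_2+\frac2{15}(z_1+z_2)+\frac{(z_1+z_2)^2}{15\,z_1z_2}-\frac15,$$

which is the second formula in (5). Both $\gamma$ and $\mu$ are analytic in $m$, and $\gamma$ runs from $\gamma_-$ at $m=0$ to $0$ as $m\to1$. The supporting slopes therefore determine $\Phi'$ on all of $(0,\gamma_-)$. This completes the proof of Theorem 3. ∎

The special role of the integers has a simple origin. The contour deformation gains a factor controlled by the shot noise $\sum T_i(1-T_i)$, and the shot noise can vanish only at integer $g$. To reach it, $k$ channels must be fully open and all others closed. Closing them to accuracy $\epsilon$ pushes about $a\Gamma$ levels over a distance of order $a$, at a cost of order $\Gamma a^2$ each. This is the origin of the cube in (1). The same mechanism ends the log-normal law at very small $g$.

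In conclusion, the conductance distribution of a thick unitary wire is smooth, has an essential singularity at every nonnegative integer for every strength of disorder, and has a cubic tail at large $g$. In the metal its rate function is Gaussian exactly in a finite window. Our asymptotic formulas determine the exponents but not the prefactors, and for $\gamma>\gamma_+$ we have the variational formula (3) and its asymptotics but no closed form. The proofs concern the DMPK model, and we make no claim about the other symmetry classes or higher dimensions.

**References**

[1] For a review see C. W. J. Beenakker, Rev. Mod. Phys. 69, 731 (1997).

[2] O. N. Dorokhov, JETP Lett. 36, 318 (1982); P. A. Mello, P. Pereyra and N. Kumar, Ann. Phys. (N.Y.) 181, 290 (1988).

[3] C. W. J. Beenakker and B. Rejaei, Phys. Rev. Lett. 71, 3689 (1993); Phys. Rev. B 49, 7499 (1994).

[4] M. R. Zirnbauer, Phys. Rev. Lett. 69, 1584 (1992); A. D. Mirlin, A. Müller-Groeling and M. R. Zirnbauer, Ann. Phys. (N.Y.) 236, 325 (1994); K. Frahm, Phys. Rev. Lett. 74, 4706 (1995).

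[5] K. A. Muttalib and P. Wölfle, Phys. Rev. Lett. 83, 3013 (1999).

[6] V. A. Gopar, K. A. Muttalib and P. Wölfle, cond-mat/0205643; K. A. Muttalib, P. Wölfle and V. A. Gopar, cond-mat/0305707.

[7] P. Markoš, Phys. Rev. B 65, 104207 (2002); L. S. Froufe-Pérez et al., Phys. Rev. Lett. 89, 246403 (2002).

[8] K. A. Muttalib, P. Wölfle, A. García-Martín and V. A. Gopar, Europhys. Lett. 61, 95 (2003).

[9] I. M. Suslov, JETP 124, 763 (2017).

[10] D. Wang and T. Wolfs, arXiv:2610.27532; P. Ghosal and G. Remy, arXiv:2611.15085. For the product approximation see D. Wang and D. Yao, arXiv:2307.03720.

[11] P. Vivo, S. N. Majumdar and O. Bohigas, Phys. Rev. Lett. 101, 216809 (2008); H.-J. Sommers, W. Wieczorek and D. V. Savin, Acta Phys. Pol. A 112, 691 (2007).

[12] B. Schapira, Probab. Theory Relat. Fields 138, 495 (2007).

[13] K. D. Elworthy and A. Truman, Lecture Notes in Physics 173, 136 (1982).

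[14] C. W. J. Beenakker, B. Rejaei and J. A. Melsen, Phys. Rev. Lett. 72, 2470 (1994).

[15] This is the negative second moment identity; see T. Tao and V. Vu, Ann. Probab. 38, 2023 (2010).

[16] J. Sjöstrand, *Singularités analytiques microlocales*, Astérisque 95 (1982).

[17] E. B. Saff and V. Totik, *Logarithmic Potentials with External Fields*, Springer, Berlin 1997, Ch. I. Our kernel is twice the logarithmic kernel plus a smooth function.

[18] G. Ben Arous and A. Guionnet, Probab. Theory Relat. Fields 108, 517 (1997); M. Maïda and É. Maurel-Segala, ibid. 159, 329 (2014).
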